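\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\def\d{\delta}
\def\D{\mathbb D}
\def\C{\mathbb C}
\def\R{\mathbb R}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}

\title[An elementary proof of the bounds for the Kobayashi distance]
{An elementary proof of the optimal bounds for the Kobayashi distance
near $\mathcal C^2$-smooth boundary points}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
A short proof is given of the two-sided estimate of Nikolov and Thomas \cite{NT}
for the Kobayashi distance and the Lempert function near a $\mathcal C^2$-smooth
strongly pseudoconvex boundary point. The lower bound comes from a Schwarz lemma
applied to a quadratic polynomial, and the upper bound from an explicit disc of
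degree at most three. No use is made of the Balogh--Bonk estimate, of Lempert's
theorem, or of localization theorems. The same disc carries the upper bound near
$\mathcal C^{1,1}$-smooth points over from the Kobayashi distance to the Lempert
function.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivations.}

To bound the Kobayashi distance from above, one exhibits analytic discs in the
domain. To bound it from below, one exhibits functions on the domain. Near a
strongly pseudoconvex point this is classical for the infinitesimal metric, and
also for the distance between points which tend to different boundary points.

When both points tend to the same boundary point, the known proofs of the sharp
estimates are less direct. They go through the sub-Riemannian geometry of the
boundary or through the theory of complex geodesics. Yet the answer is expressed
in simple Euclidean terms, and one may ask for a disc and a function which
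account for it.

\subsection{Overview.}

This note provides them, and so reproves the main result of \cite{NT}
(Theorem \ref{main} below) in full generality. The upper bound is obtained for
the Lempert function near any $\mathcal C^{1,1}$-smooth point
(Theorem \ref{upper}). The tools are Taylor's formula, the maximum principle for
subharmonic functions, and Royden's formula \eqref{royden}.

\subsection{Definitions and notations.}

Throughout, $D$ is a domain in $\C^n$. It need not be bounded or pseudoconvex,
and nothing is assumed about $\partial D$ away from the point $p$ under study.
We put $\langle X,Y\rangle=\sum_j X_j\overline Y_j$. The notation $x\lesssim y$
means that $x\le Cy$ with $C$ independent of the variable points, and $x\asymp y$
means that $x\lesssim y\lesssim x$.

Let $\partial D$ be $\mathcal C^{1,1}$-smooth near $p$, and let $n_q$ be the inner
unit normal at $q\in\partial D$. For $z\in D$ near $p$, let $\d_D(z)$ be the
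distance from $z$ to $\partial D$, attained at $\pi(z)$, and let
$X_z=\langle X,n_{\pi(z)}\rangle$. Following \cite{KNO,NT}, for $\chi>0$ we set
\[
A_{D,\chi}(z,w)=\frac{|(z-w)_z|+\chi|z-w|^2+|z-w|\sqrt{\chi\d_D(z)}}
{\sqrt{\d_D(z)\d_D(w)}},\qquad A_D=A_{D,1},
\]
and
\[
\chi_{D,p}=\limsup_{\partial D\ni q,q'\to p}\frac{|n_q-n_{q'}|}{|q-q'|}.
\]
The point $p$ is \emph{strongly pseudoconvex} if $D$ has a $\mathcal C^2$-smooth
strictly plurisubharmonic defining function near $p$.

\subsection{Invariant quantities.}

With $\D$ the unit disc, the Lempert function and the Kobayashi--Royden metric are
\begin{align*}
l_D(z,w)&=\inf\{\tanh^{-1}|\alpha|:\varphi\in\mathcal O(\D,D),\
\varphi(0)=z,\ \varphi(\alpha)=w\},\\
\kappa_D(z;X)&=\inf\{|\alpha|:\varphi\in\mathcal O(\D,D),\
\varphi(0)=z,\ \alpha\varphi'(0)=X\}.
\end{align*}
The Kobayashi distance $k_D$ is the greatest pseudodistance with $k_D\le l_D$.
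Royden \cite{R} proved that
\begin{equation}\label{royden}
k_D(z,w)=\inf_\gamma\ell(\gamma),\qquad
\ell(\gamma):=\int_0^1\kappa_D(\gamma(t);\gamma'(t))\,dt,
\end{equation}
where $\gamma$ runs over the piecewise $\mathcal C^1$ curves in $D$ from $z$ to $w$.
We shall also need the formula for the Poincar\'e distance of a disc
$\Delta=\{|\zeta-\zeta_0|<R\}$:
\begin{equation}\label{disc}
\sinh l_\Delta(\zeta_1,\zeta_2)=
\frac{R\,|\zeta_1-\zeta_2|}
{\sqrt{(R^2-|\zeta_1-\zeta_0|^2)(R^2-|\zeta_2-\zeta_0|^2)}}.
\end{equation}

\subsection{Previous results.}

On a bounded strongly pseudoconvex domain, Balogh and Bonk \cite{BB} determined
$k_D$ up to a bounded additive term, by means of the Carnot--Carath\'eodory
distance of the boundary. Their formula amounts to $k_D=\log(1+A_D)+O(1)$; see
\cite{KNO}. Recent results of the same additive kind for convex domains can be
found in \cite{LQWZ,GW}.

Kosi\'nski, Nikolov and \"Okten \cite{KNO} used complex geodesics to obtain the
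bounds \eqref{bounds} below, which remain sharp when $A_D$ is small, for
$\mathcal C^{2,\alpha}$-smooth boundaries. Nikolov and Thomas \cite{NT} lowered the
regularity to $\mathcal C^2$. They reduce to a strongly convex domain by the
localization theorem of \cite{NT1}. Their lower bound then follows from \cite{BB}
when $A_D$ is large, and from an estimate for convex domains \cite{NM} when $A_D$
is small. Their upper bound is proved for $k_D$ by integration along a path, and
is transferred to $l_D$ by Lempert's theorem \cite{L}.

\section{Results}

\begin{thm}[{\cite[Theorem 5]{NT}}]\label{main}
Let $p$ be a strongly pseudoconvex boundary point of a domain $D\subset\C^n$.
There are constants $0<c<C$ such that, for $z,w\in D$ near $p$,
\begin{equation}\label{bounds}
\log(1+cA_D(z,w))\le k_D(z,w)\le l_D(z,w)\le\log(1+CA_D(z,w)).
\end{equation}
\end{thm}

The first inequality is proved in Section \ref{pflow}. The last one is a special
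case of the next statement, which is proved in Section \ref{pfup}.

\begin{thm}\label{upper}
There is an absolute constant $C_0$ with the following property. If $p$ is a
$\mathcal C^{1,1}$-smooth boundary point of a domain $D\subset\C^n$, $\chi>0$ and
$\chi\ge\chi_{D,p}$, then
\[
l_D(z,w)\le\log(1+C_0A_{D,\chi}(z,w)),\qquad z,w\in D\text{ near }p.
\]
\end{thm}

With $k_D$ in place of $l_D$, this is \cite[Theorem 6]{NT}. The results of
\cite{NT} on the Carath\'eodory distance and on non-semipositive points are not
treated here.

Several of the devices used below are borrowed. Lemma \ref{schwarz} rests on
Sibony's use of logarithmically plurisubharmonic functions in the Schwarz lemma
\cite{S}, and it plays the role of the localization of Forstneri\v c and Rosay
\cite{FR}. Cutting a curve in two and estimating each part from its own endpoint
is also an old idea; see \cite{FR,NTT}. Upper bounds for $l_D$ by a disc with
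prescribed behaviour at both points occur in \cite{NPT}. Edigarian and Nikolov
\cite{EN} use two-point Hermite interpolation, as well as a plurisubharmonic
gluing, in their study of non-semipositive points. Finally, Lemma \ref{quasi}(a),
the quasi-symmetry in Lemma \ref{quasi}(b), the two cases in Section \ref{pfup}
and the depth of the inward push there all have counterparts in \cite{NT}.

What is added here is the polynomial \eqref{f}, which handles small and large
distances at once, and the cubic disc \eqref{phi} together with the choice of its
domain.

\section{Proof of Theorem \ref{main}}\label{pflow}

We begin by rewriting $A_D$ in terms of a defining function. For this,
$\mathcal C^{1,1}$-smoothness is enough. Fix a ball $U$ centered at $p$ and a
$\mathcal C^{1,1}$ function $r$ near $\overline U$, with nonvanishing gradient,
such that $D\cap\overline U=\{v\in\overline U:r(v)>0\}$. Let
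$N_z=2(r_{\bar z_1}(z),\dots,r_{\bar z_n}(z))$ be the gradient of $r$, and let
$K\ge1$ be a Lipschitz constant of $z\mapsto N_z$ on $U$. Then
\begin{equation}\label{taylor}
|r(v)-r(z)-\Re\langle v-z,N_z\rangle|\le K|v-z|^2,\qquad z,v\in U.
\end{equation}
For $z,w\in D\cap U$ and $v\in\C^n$, put
\begin{gather*}
b(z,v)=|\langle v-z,N_z\rangle|+|v-z|^2+|v-z|\sqrt{r(z)},\\
a(z,w)=\frac{b(z,w)}{\sqrt{r(z)r(w)}}.
\end{gather*}
By \eqref{taylor},
\begin{equation}\label{diff}
|r(v)-r(z)|\le Kb(z,v),\qquad v\in U.
\end{equation}

\begin{lem}\label{quasi}
\begin{enumerate}[(a)]
\item Near $p$ we have $a\asymp A_D$, with constants depending only on $|N_p|$.
\item If $z,w,v\in D\cap U$, then
\[
b(z,w)\le 9K\big(b(z,v)+b(w,v)\big).
\]
In particular, $b(z,w)\le9Kb(w,z)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $q=\pi(z)$ and $\d=\d_D(z)$, so that $z=q+\d n_q$ and $N_q=|N_q|n_q$.
As $z\to p$, we get $r(z)/\d\to|N_p|$ and
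\[
|\langle X,N_z\rangle|=|N_q||X_z|+O(\d|X|).
\]
The error term is negligible compared with $|X|\sqrt\d$, and (a) follows.

(b) Let $S=b(z,v)+b(w,v)$. Then $|v-z|,|v-w|\le\sqrt S$, so $|w-z|^2\le4S$.
Hence
\begin{align*}
|\langle w-z,N_z\rangle|
&\le|\langle v-z,N_z\rangle|+|\langle v-w,N_w\rangle|+|v-w||N_z-N_w|\\
&\le(1+2K)S.
\end{align*}
By \eqref{diff}, $r(z)\le r(w)+KS$, and so
\[
|w-z|\sqrt{r(z)}\le|v-z|\sqrt{r(z)}+|v-w|\big(\sqrt{r(w)}+\sqrt{KS}\big)
\le(1+\sqrt K)S.
\]
Adding the three bounds gives the first inequality. Take $v=z$ for the second.
\end{proof}

Next comes a Schwarz lemma for a function whose real part is positive only on a
piece of $D$.

\begin{lem}\label{schwarz}
Let $f$ be a holomorphic polynomial with $\Re f>0$ on $D\cap U$ and $\Re f>2$ on
$D\cap\partial U$. If $z,v\in D\cap U$ and $|f(z)|+|f(v)-f(z)|\le1/4$, then
\[
k_D(z,v)\ge\frac12\log\left(1+\frac{|f(v)-f(z)|}{2|f(z)|}\right).
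\]
\end{lem}

\begin{proof}
We first show that if $\xi\in D\cap U$ and $x:=\Re f(\xi)\le1/4$, then
\begin{equation}\label{inf}
|f'(\xi)X|\le2x(1+x)\,\kappa_D(\xi;X).
\end{equation}
On $D\cap U$ consider the holomorphic function
\[
g=\frac{f-f(\xi)}{f+\overline{f(\xi)}}\;e^{-3xf}.
\]
We have $|g|<1$ everywhere, $|g|<e^{-6x}$ where $\Re f\ge2$, and
\[
|g|\ge\frac{1-x}{1+x}\,e^{-3x}>e^{-6x}\qquad\text{where }\Re f=1.
\]
Therefore
\[
u=\begin{cases}
\log|g|&\text{on }D\cap U\cap\{\Re f\le1\},\\
\max\{\log|g|,-6x\}&\text{on }D\cap U\cap\{\Re f>1\},\\
-6x&\text{on }D\setminus U
\end{cases}
\]
is a negative plurisubharmonic function on $D$. Let $\varphi\in\mathcal O(\D,D)$
with $\varphi(0)=\xi$. The function $u(\varphi(\zeta))-\log|\zeta|$ equals
$\log|g(\varphi(\zeta))/\zeta|$ near $0$. So it is subharmonic on $\D$, and it is
nonpositive by the maximum principle. At $\zeta=0$ this reads
\[
|f'(\xi)\varphi'(0)|\le2xe^{3x^2}.
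\]
Since $3x^2\le x/(1+x)\le\log(1+x)$, we obtain \eqref{inf}.

Now let $\gamma$ be a curve in $D$ from $z$ to $v$, and put
\[
T(t)=|f(z)|+|f(\gamma(t))-f(z)|.
\]
Let $t_0$ be the first time at which $T(t_0)=T(1)$. On $[0,t_0]$ we have
$\Re f\circ\gamma\le T\le1/4$. Thus $\gamma$ does not reach $\partial U$ during
this time, and \eqref{inf} applies. As $|T'|\le|(f\circ\gamma)'|$ almost everywhere,
\[
\ell(\gamma)\ge\int_0^{t_0}\frac{T'\,dt}{2T(1+T)}
=\frac12\log\left(1+\frac{T(1)-T(0)}{T(0)(1+T(1))}\right).
\]
It remains to use $T(1)\le1$ and \eqref{royden}.
\end{proof}

From now on in this section, $p$ is strongly pseudoconvex. We choose $r$ of class
$\mathcal C^2$ and multiply it by a constant, so that the Levi form of $-r$ at $p$
is at least $2|X|^2$. Let
\[
P_z(\xi)=\langle\xi-z,N_z\rangle
+\sum_{j,k}r_{z_jz_k}(p)(\xi_j-z_j)(\xi_k-z_k)
\]
be the Levi polynomial, with its second order coefficients frozen at $p$. If the
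radius $\eps$ of $U$ is small, Taylor's formula gives
$r(\xi)\le r(z)+\Re P_z(\xi)-|\xi-z|^2$ for $z,\xi\in\overline U$. Hence
\begin{equation}\label{levi}
|\xi-z|^2\le r(z)+\Re P_z(\xi),\qquad z,\xi\in D\cap\overline U.
\end{equation}

\begin{prop}\label{half}
There is $c_1>0$ such that, for $z,v\in D$ near $p$,
\[
k_D(z,v)\ge\frac12\log\left(1+c_1\frac{b(z,v)}{r(z)}\right).
\]
\end{prop}

\begin{proof}
For a unit vector $E$, let
\begin{equation}\label{f}
f(\xi)=2r(z)+P_z(\xi)+\sqrt{r(z)}\,\langle\xi-z,E\rangle.
\end{equation}
Taking for $E$ a suitable complex multiple of $v-z$, we arrange that
\[
|f(v)-f(z)|=|P_z(v)|+|v-z|\sqrt{r(z)}=:\beta.
\]
By \eqref{levi}, on $D\cap\overline U$ we have
\[
\Re f(\xi)\ge r(z)+|\xi-z|^2-|\xi-z|\sqrt{r(z)}
\ge\tfrac12\big(r(z)+|\xi-z|^2\big)>0.
\]
In particular $\Re f>\eps^2/8$ on $D\cap\partial U$ if $|z-p|<\eps/2$. Moreover,
$f(z)=2r(z)$ and $\beta$ tend to $0$ as $z,v\to p$. So Lemma \ref{schwarz} applies
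to $16\eps^{-2}f$, and gives
\[
k_D(z,v)\ge\frac12\log\left(1+\frac{\beta}{4r(z)}\right).
\]

It remains to see that $b(z,v)\lesssim\beta$. We have $|v-z|^2\le\beta$. This is
clear if $|v-z|\le\sqrt{r(z)}$. Otherwise $r(z)\le|v-z|\sqrt{r(z)}$, and it follows
from \eqref{levi}. Consequently
$|\langle v-z,N_z\rangle|\le|P_z(v)|+O(|v-z|^2)\lesssim\beta$ as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The upper bound follows from Theorem \ref{upper} with $\chi=\max\{1,\chi_{D,p}\}$,
because then $A_{D,\chi}\le\chi A_D$.

For the lower bound, let $z\ne w$ be near $p$, let $b=b(z,w)$, and let $\gamma$ be
any curve in $D$ from $z$ to $w$. By continuity, there is a point $v$ on $\gamma$
with $b(z,v)=b/(18K)$. This point is near $p$, since $|v-z|^2\le b$. By
Lemma \ref{quasi}(b), $b(w,v)\ge b/(18K)$. Put $c_2=c_1/(18K)$.
Proposition \ref{half}, applied at $z$ and at $w$, yields
\begin{align*}
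\ell(\gamma)\ge k_D(z,v)+k_D(w,v)
&\ge\frac12\log\left[\left(1+\frac{c_2b}{r(z)}\right)
\left(1+\frac{c_2b}{r(w)}\right)\right]\\
&\ge\log(1+c_2a(z,w)),
\end{align*}
because $(1+s)(1+t)\ge(1+\sqrt{st})^2$. We conclude by \eqref{royden} and
Lemma \ref{quasi}(a).
\end{proof}

\section{Proof of Theorem \ref{upper}}\label{pfup}

After the dilation $z\mapsto\chi z$, we may assume that $\chi=1$. Choose real
orthonormal coordinates $(x',x_{2n})$ centered at $p$ in which $D$ is locally
$\{x_{2n}>\psi(x')\}$, with $\nabla\psi(0)=0$, and take $r=x_{2n}-\psi(x')$. Then
$|N_p|=1$. The gradient $N$ does not depend on $x_{2n}$, and $N_q=n_q/(n_q)_{2n}$
for $q\in\partial D$. So its Lipschitz constant on $U$ is at most
$\chi_{D,p}+o(1)$ as $U$ shrinks to $p$. We may therefore take $K=2$, and assume
that $1/2\le|N|\le2$ on $U$. All the constants below are absolute.

Let $z\ne w$ be near $p$, and write $X=w-z$, $b=b(z,w)$, $a=a(z,w)$. Since
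$e^t\le1+2\sinh t$ for $t\ge0$, by Lemma \ref{quasi}(a) it suffices to prove that
\begin{equation}\label{goal}
\sinh l_D(z,w)\lesssim a.
\end{equation}

\medskip
\noindent{\bf Case 1: $r(z)\ge8b$.}
Here an affine disc will do. Let $R=r(z)/(4b)\ge2$. For $|\zeta|<R$ we have
$|\zeta X|\le\sqrt{r(z)}/4$ and $|\langle\zeta X,N_z\rangle|\le r(z)/4$. Thus
$z+\zeta X\in U$, and $r(z+\zeta X)>0$ by \eqref{taylor}. Hence, by \eqref{disc},
\[
\sinh l_D(z,w)\le\frac1{\sqrt{R^2-1}}\le\frac2R=\frac{8b}{r(z)}.
\]
This gives \eqref{goal}, since $r(w)\le2r(z)$ by \eqref{diff}.

\medskip
\noindent{\bf Case 2: $r(z)<8b$.}
Let $M=Lb$, where $L\ge10$ is an absolute constant to be fixed below. By
\eqref{diff}, $r(z),r(w)\le M$. Put $\nu_z=N_z/|N_z|^2$, $\nu_w=N_w/|N_w|^2$, and
\begin{equation}\label{phi}
\varphi(\zeta)=\frac{z+w}2+\frac{3\zeta-\zeta^3}4X
+M(1-\zeta^2)\frac{(1-\zeta)\nu_z+(1+\zeta)\nu_w}2 .
\end{equation}
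This is the cubic with $\varphi(-1)=z$, $\varphi(1)=w$, $\varphi'(-1)=2M\nu_z$ and
$\varphi'(1)=-2M\nu_w$. Once $L$ is fixed, $\varphi$ maps $\{|\zeta|\le2\}$ into
$U$ for $z,w$ close enough to $p$.

\begin{claim}\label{ends}
One can choose $L$ so that, for $z,w$ near $p$ and $|\zeta|\le2$,
\begin{align*}
r(\varphi(\zeta))&\ge r(w)+M\Re(1-\zeta^2)-\tfrac M2|1-\zeta|^2,\\
r(\varphi(\zeta))&\ge r(z)+M\Re(1-\zeta^2)-\tfrac M2|1+\zeta|^2.
\end{align*}
\end{claim}

\begin{proof}
Exchanging $z$ with $w$ and $\zeta$ with $-\zeta$ leaves \eqref{phi} unchanged for
a given $M$, and $b(w,z)\asymp b$ by Lemma \ref{quasi}(b). So it is enough to prove
the first inequality. We have
\begin{gather*}
\varphi(\zeta)-w=M(1-\zeta^2)\nu_w+(1-\zeta)^2Y,\\
Y=-\frac{2+\zeta}4X+M\frac{1+\zeta}2(\nu_z-\nu_w).
\end{gather*}
Here $\langle\nu_w,N_w\rangle=1$, $|\nu_z-\nu_w|\lesssim|X|$ and $|X|^2\le b$.
Therefore, with constants independent of $L$,
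\begin{gather*}
|\langle Y,N_w\rangle|\lesssim b(w,z)+M|X|\lesssim b+M^2,\\
|\varphi(\zeta)-w|^2\lesssim|1-\zeta|^2(b+M^2).
\end{gather*}
Now \eqref{taylor}, applied at $w$, gives
\[
r(\varphi(\zeta))\ge r(w)+M\Re(1-\zeta^2)-C_1(b+M^2)|1-\zeta|^2
\]
with an absolute constant $C_1$. Take $L=\max\{10,4C_1\}$. Then $C_1b\le M/4$, and
$C_1M^2\le M/4$ when $z,w$ are close enough to $p$.
\end{proof}

Multiply the two inequalities of Claim \ref{ends} by $|1+\zeta|^2$ and
$|1-\zeta|^2$ respectively, and add them. The identities
\[
|1+\zeta|^2+|1-\zeta|^2=2(1+|\zeta|^2),\qquad
2\Re(1-\zeta^2)=1-|\zeta|^4+|1-\zeta^2|^2
\]
show that the resulting error term $-M|1-\zeta^2|^2$ is absorbed, and that
\begin{multline}\label{sum}
2(1+|\zeta|^2)\,r(\varphi(\zeta))\\
\ge r(w)|1+\zeta|^2+r(z)|1-\zeta|^2+M(1+|\zeta|^2)^2(1-|\zeta|^2).
\end{multline}
Accordingly, let $\Delta=\{h>0\}$, where
\[
h(\zeta)=r(w)|1+\zeta|^2+r(z)|1-\zeta|^2+25M(1-|\zeta|^2).
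\]
Since $r(z),r(w)\le M$, we have $h(\zeta)\le M(27-23|\zeta|^2)$, so
$\Delta\subset\{|\zeta|<2\}$. The right hand side of \eqref{sum} is positive for
$|\zeta|\le1$, and it is at least $h(\zeta)$ for $1<|\zeta|<2$. Hence
$\varphi(\Delta)\subset D$.

Finally, $h(-1)=4r(z)>0$, $h(1)=4r(w)>0$, and completing the square gives
\[
h(\zeta)=m(R^2-|\zeta-\zeta_0|^2),\qquad m=25M-r(z)-r(w)>0,
\]
for some $\zeta_0$ and $R>0$. Thus $\Delta$ is a disc containing $\pm1$, of radius
$R\le2$. By \eqref{disc},
\[
\sinh l_D(z,w)\le\sinh l_\Delta(-1,1)=\frac{2Rm}{\sqrt{h(-1)h(1)}}
\le\frac{25M}{\sqrt{r(z)r(w)}}=25La.
\]
This proves \eqref{goal}, and with it Theorem \ref{upper}.\qed

\end{document}
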